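# FairLoC: A Sound and Complete Relational Logic for Contextual Refinement under Fair Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present FairLoC, a relational separation logic for showing that a program can replace another one without breaking the safety or liveness properties of any fairly scheduled client. It covers the full language of ReLoC: fine-grained concurrency, higher-order state, impredicative polymorphism and recursive types. We prove that FairLoC is sound at all types for *fair contextual refinement*, which compares the finite and infinite output sequences of fair executions.

We also prove that FairLoC is complete. Every fair contextual refinement between output-free modules whose interface type does not mention $\mathsf{ref}$ is the composition of three derivable judgments. The two intermediate programs are computed from the type, and the modules may use arbitrary references internally. To our knowledge, no logical relation for such a language was previously known to be even sound for fair contextual refinement.

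## 1. Introduction

When may one concurrent module be replaced by another? The usual answer is contextual refinement: whenever a client can terminate with the implementation, it can terminate with the specification. The ReLoC logic of Frumin, Krebbers and Birkedal [FKB21] proves such refinements for a rich language. This answer ignores progress, however. A module whose operations all deadlock refines every specification.

Consider the running example of [FKB21], a counter that is incremented by a compare-and-set loop, and its specification, a counter protected by a lock. Take a client in which one thread increments forever, while the main thread increments once and then outputs $0$.

- With the lock-free counter, the main thread may lose every race, even under a fair scheduler.
- With a spin lock, it may starve as well.
- With a ticket lock whose tickets are drawn by fetch-and-add, it always outputs $0$.

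So the lock-free counter may replace the first specification but not the second. Ordinary contextual refinement cannot tell the two apart. *Fair contextual refinement* can. It requires that, for every client, each output sequence of a fair execution of the implementation also arises from a fair execution of the specification.

### Proving fair refinement

Liveness-preserving contextual refinement has been established by logics for first-order objects [LF16] and by simulations without step-indexing [GSS+22]. Logical relations for polymorphism with higher-order state rely on step-indexing, which sees only finite prefixes of executions. Existing work on liveness in step-indexed logics bounds stuttering [TJH17], treats sequential programs [SGG+21], or relates a program to an abstract model [TGS+24]. Frumin et al. leave termination-sensitive refinement as future work. They also note that their rules are incomplete, and ask for better treatments of helping and of speculation [FKB21, §10].

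### Problem statement and key ideas

We want a type-directed logical relation that is sound for fair refinement and that misses no valid refinement. We use three ideas.

First, every thread of the specification is *driven* by a thread of the implementation and carries ordinal *fuel*. This adapts the fuel of Fairis [TGS+24]. Our refinement judgment treats the fuel of its continuation as a frame, and so it composes at higher types.

Second, the logic is parameterized by an *oracle*, which is the entire, possibly infinite, execution of the implementation. Ownership of a location or a thread then tells us that no one else has acted on it, and the oracle tells us what will happen to it next. No prophecy instructions are needed.

Third, every type without $\mathsf{ref}$ is a retract of one fixed type that exchanges only integers. The retraction is wait-free, so it is invisible even to clients that observe starvation, and the logic can prove this. Completeness at all these types thereby reduces to completeness at a single type, where the oracle applies.

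### Contributions and structure of the paper

- We define fair refinement (§2), and present FairLoC and its main theorems (§3).
- We define the logical relation and prove its fundamental theorem (§4).
- We construct the retraction and verify it in the logic (§5).
- We prove completeness (§6). This also yields a fully abstract trace semantics for fair refinement.
- We give the model and prove soundness (§7), including a variant that preserves fair termination of all threads.

We discuss related work in §8 and the limits of our results in §9. The proofs are on paper and have not been mechanized.

## 2. The programming language

We use the typed HeapLang of [FKB21, §2]. Its types are

$$\tau ::= \alpha\mid\mathsf{unit}\mid\mathsf{bool}\mid\mathsf{int}\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau\mid\forall\alpha.\tau\mid\exists\alpha.\tau\mid\mu\alpha.\tau\mid\mathsf{ref}\ \tau .$$

It is a call-by-value λ-calculus with $\mathsf{fork}$, references, and $\mathsf{CAS}$ on units, Booleans, integers and locations. We include HeapLang's atomic fetch-and-add $\mathsf{FAA}$ on integer references. We add an instruction $\mathsf{out}\ m$, which outputs the integer $m$ and returns $()$. Steps without output are *silent*.

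Evaluation proceeds from right to left. In particular, $\pi_1(e,e')$ runs $e'$, then runs $e$, and returns the value of $e$. Allocation picks any fresh location. We use standard syntactic type safety throughout. We write $\Omega$ for $(\mathsf{rec}\ f\,x=f\,x)\,()$, which reduces to itself. For $v=(\mathsf{rec}\ f\,x=e)$ we write $v\cdot w$ for $e[w/x][v/f]$.

**Fair refinement.** An *execution* of a closed program $e$ is a finite or infinite sequence of thread-pool steps from $([e],\emptyset)$. It is *fair* if every thread that is not a value at some point takes a step later. Let $\mathrm{Beh}(e)$ be the set of output sequences of the fair executions of $e$.

**Definition 2.1.** Let $e_1,e_2$ have type $\tau$ in $\Xi\mid\Gamma$. We write $e_1\precsim_{\mathit{fair}}e_2:\tau$ if $\mathrm{Beh}(\mathcal C[e_1])\subseteq\mathrm{Beh}(\mathcal C[e_2])$ for all well-typed contexts $\mathcal C:(\Xi\mid\Gamma\vdash\tau)\Rightarrow(\emptyset\mid\emptyset\vdash\mathsf{unit})$.

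This preorder preserves every linear-time property of a client's outputs. For output-free programs, the contexts $\mathcal C;\mathsf{out}\ 0$ show two consequences. It implies the contextual refinement of [FKB21]. And if the main thread of $\mathcal C[e_2]$ terminates in all fair executions, then so does that of $\mathcal C[e_1]$.

## 3. A tour of FairLoC

We call the implementation the *left* program and the specification the *right* program.

### 3.1. Grammar, soundness and completeness

Our base logic is Transfinite Iris [SGG+21], with step-indices ranging over an ordinal of uncountable cofinality. It has the invariants, ghost state, guarded recursion and Löb induction of Iris [JKJ+18]. We never commute $\triangleright$ with $\exists$ or split it over $*$, as these rules fail there. Propositions built from pure facts and first-order ghost state by $*,\wedge,\vee,\exists$ are timeless, since their truth does not depend on the step-index.

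The logic is parameterized by a fair execution $\xi$, the *oracle*, whose step $n$ leads from configuration $\xi_n$ to $\xi_{n+1}$. Pure propositions may mention $\xi$. We add the following connectives.

- $\ell\mapsto_{\mathsf i}^t v$ owns a left location. Its *stamp* $t$ says that it was last written or allocated by step $t-1$.
- $\ell\mapsto_{\mathsf s}v$ and $j ⤇ e$ own a right location and a right thread, as in ReLoC.
- $\mathsf{thr}(i,t,F)$ owns the left thread $i$, which last moved or was created in step $t-1$. The finite map $F$ lists the right threads that $i$ *drives*, each with its *fuel*, an ordinal below $\omega^\omega$.
- $\mathsf{time}(t)$ says that at least $t$ left steps have happened.
- $\mathsf{upd}\,P$ is an update modality, with masks, that may also run the right program.
- $\mathsf{wp}_i\,e\,\{\Phi\}$ is the weakest precondition of $e$ on left thread $i$.

The ownership assertions are exclusive, $\mathsf{time}(t)$ is persistent, and all of them are timeless. An omitted stamp is existentially quantified. A right thread is *spent* if it is a value or is $\Omega$.

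For a relation $A$ on values and a *cost* $c<\omega^\omega$, the refinement judgment is the proposition

$$\begin{aligned}e_1\precsim^c e_2:A\ \triangleq\ \forall i,j,K,\delta.\ &\mathsf{thr}(i,\{j\mapsto\delta+c\})\mathrel{-\!\!*}j ⤇ K[e_2]\mathrel{-\!\!*}\\&\mathsf{wp}_i\,e_1\,\{v_1.\ \exists v_2.\ \mathsf{thr}(i,\{j\mapsto\delta\})*j ⤇ K[v_2]*A(v_1,v_2)\}.\end{aligned}$$

Here $+$ is ordinal addition, and $\delta<\omega^\omega$ is the fuel reserved for the continuation.

In §4 we define a relation $[\![\tau]\!]_\Delta$ for every type. We write $\Xi\mid\Gamma\models e_1\precsim e_2:\tau$ if for every oracle there is a $c$ such that

$$\vdash\ \forall\Delta,\gamma.\ [\![\Gamma]\!]_\Delta(\gamma)\mathrel{-\!\!*}\gamma_1(e_1)\precsim^c\gamma_2(e_2):[\![\tau]\!]_\Delta .$$

Here $\gamma$ ranges over pairs of closing substitutions, and $[\![\Gamma]\!]_\Delta$ relates them pointwise. Like ReLoC, the logic is shallowly embedded, so derivations may use any mathematical fact and any ghost state.

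**Theorem 3.1 (Soundness).** If $e_1,e_2$ have type $\tau$ and $\Xi\mid\Gamma\models e_1\precsim e_2:\tau$, then $e_1\precsim_{\mathit{fair}}e_2:\tau$.

**Theorem 3.2 (Completeness).** Let $\tau$ be a closed type in which $\mathsf{ref}$ does not occur. There is a context $\mathsf W$, computed from $\tau$, such that for all closed output-free $e_1,e_2:\tau$ we have $e_1\precsim_{\mathit{fair}}e_2:\tau$ if and only if

$$\models e_1\precsim\mathsf W(e_1):\tau,\qquad\models\mathsf W(e_1)\precsim\mathsf W(e_2):\tau,\qquad\models\mathsf W(e_2)\precsim e_2:\tau .$$

The first and third judgments always hold.

Passing through instrumented programs is also how ReLoC handles speculation [FKB21, §6].

### 3.2. Primitive rules

The rules below are proved in §7. Sections 4–6 use only these rules and the base logic.

The modality $\mathsf{upd}$ is a strong indexed monad that includes Iris's updates. We have $\mathsf{wp}_i\,v\,\{\Phi\}=\mathsf{upd}\,\Phi(v)$. The weakest precondition has the usual bind, frame and consequence rules, and it absorbs $\mathsf{upd}$ in front and in its postcondition.

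The following three operations are available under $\mathsf{upd}$, at any mask. To change the map of a driver one must own its $\mathsf{thr}$ assertion.

- **step-r.** Execute a silent step of a right thread $j$, given $j ⤇ K[e]$ and the location that it accesses. One may then give $j$ any driver and any fuel. A forked child must be given a driver and fuel, unless it is spent.
- **lower.** Strictly decrease the fuel of a right thread, and optionally change its driver.
- **drop.** Remove a spent thread from the map of its driver.

There is one rule for left steps.

**step-l.** To prove $\mathsf{wp}_i\,e\,\{\Phi\}$ for a non-value $e$, assume given $n,K,e'$ such that step $n$ of $\xi$ reduces thread $i$ from $K[e]$ to $K[e']$. Then proceed in four phases.

1. Open invariants, and remove one $\triangleright$ from the hypotheses.
2. Perform updates.
3. Present $\mathsf{thr}(i,t,F)$ and the points-to assertion of the accessed location, if any. Receive $\mathsf{time}(n+1)$, the updated or new points-to assertion, and $\mathsf{thr}(i,n+1,F')$. Here $F'$ is any map with the same domain as $F$ and with *strictly smaller fuel everywhere*.
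   - If the step forks thread $i'$, also receive $\mathsf{thr}(i',n+1,\emptyset)$.
   - If it outputs $m$, exchange $j ⤇ K'[\mathsf{out}\ m]$ for $j ⤇ K'[()]$, for some $j\in\mathrm{dom}\,F$. In this case $F'(j)$ is arbitrary.
4. Perform updates, close the invariants, and prove $\mathsf{wp}_i\,e'\,\{\Phi\}$. For a forked expression $e_f$, also prove $\mathsf{wp}_{i'}\,e_f\,\{\mathsf{thr}(i',\emptyset)\}$.

A right thread that is stepped or forked in phase 2 can be given spare fuel. It can therefore end phase 4 with any driver and any fuel. We use this without further mention.

The last rule connects ownership to the oracle.

**now.** In phase 2 of step $n$ the following hold.

- $\mathsf{time}(t)$ implies $t\le n$.
- $\mathsf{thr}(i',t,F)$ implies that $t\le n$ and that $i'$ makes none of the steps in $[t,n)$.
- $\ell\mapsto^t_{\mathsf i}v$ implies that $\ell$ holds $v$ in $\xi_n$ and that no step in $[t,n)$ writes $\ell$.

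The familiar rules of ReLoC now return with costs:

$$\frac{A(v_1,v_2)}{v_1\precsim^c v_2:A}\qquad\frac{e_1\precsim^c e_2:A\qquad\forall v_1,v_2.\ A(v_1,v_2)\mathrel{-\!\!*}K_1[v_1]\precsim^{c'}K_2[v_2]:B}{K_1[e_1]\precsim^{c'+c}K_2[e_2]:B}$$

$$\frac{e\to_{\mathsf{pure}}e'\quad c'<c\quad\triangleright(K[e']\precsim^{c'}e_2:A)}{K[e]\precsim^c e_2:A}\qquad\frac{e\to_{\mathsf{pure}}e'\quad e_1\precsim^{c'}K[e']:A}{e_1\precsim^cK[e]:A}$$

The return rule, and the fact that a cost may always be increased, follow from lower. For the bind rule, use the first premise with the frame $\delta+c'$. The two pure rules are instances of step-l and step-r, and heap operations have analogous rules. In short, a left step lowers the cost and a right step resets it. Taking the same step on both sides, *in lockstep*, is possible at cost $0$.

### 3.3. Example: a lock-free counter

We show that the lock-free counter of [FKB21, Figure 1] fairly refines the counter protected by a spin lock. The difficulty is that a left increment may fail forever. Its right partner must then keep moving without ever acquiring the lock. The threads that win the races will arrange this.

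Let $\mathit{dist}(e,n)$ be the number of steps that an increment with current expression $e$ needs to complete a successful $\mathsf{CAS}$, when it runs alone from counter value $n$. It is bounded by a constant $B$. Our invariant holds both counters with the same value $n$, and the right lock in its unlocked state. For each pending increment it also holds

$$j ⤇ K[\mathsf{acquire}\ \mathit{lk};\dots]\ *\ \mathsf{thr}(i,\{j\mapsto f\})\qquad\text{with }f\ge\mathit{dist}(e,n).$$

A ghost token ties $e$ to the calling thread.

A call starts by running $j$ up to $\mathsf{acquire}$ and giving it fuel $B$. Every step of the call other than a successful $\mathsf{CAS}$ decreases $\mathit{dist}$, so we can lower $f$. At a successful $\mathsf{CAS}$ we do the following in phase 2.

1. Let $j$ acquire the lock.
2. Run every other pending right thread through one failing iteration of $\mathsf{acquire}$, and reset its fuel to $B$.
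3. Let $j$ increment and release, and give it enough fuel for the left side to return.

This restores the invariant for the value $n+1$. Reads are executed in lockstep.

## 4. A closer look at FairLoC

### 4.1. Value interpretation

The environment $\Delta$ maps type variables to relations on values. Base types relate equal literals. Products and sums are interpreted componentwise. The remaining clauses are

$$\begin{aligned}
[\![\alpha]\!]_\Delta(v_1,v_2)&\triangleq\Box\,\Delta(\alpha)(v_1,v_2)\\
[\![\mu\alpha.\tau]\!]_\Delta(\mathsf{fold}\,v_1,\mathsf{fold}\,v_2)&\triangleq[\![\tau[\mu\alpha.\tau/\alpha]]\!]_\Delta(v_1,v_2)\\
[\![\exists\alpha.\tau]\!]_\Delta(\mathsf{pack}\,v_1,\mathsf{pack}\,v_2)&\triangleq\exists\Phi.\ [\![\tau]\!]_{\Delta,\alpha\mapsto\Phi}(v_1,v_2)\\
[\![\tau\to\tau']\!]_\Delta(v_1,v_2)&\triangleq\exists c.\ \triangleright\Box\,\forall w_1,w_2.\ [\![\tau]\!]_\Delta(w_1,w_2)\mathrel{-\!\!*}v_1\cdot w_1\precsim^c v_2\cdot w_2:[\![\tau']\!]_\Delta\\
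[\![\forall\alpha.\tau]\!]_\Delta(\Lambda.e_1,\Lambda.e_2)&\triangleq\exists c.\ \triangleright\Box\,\forall\Phi.\ e_1\precsim^c e_2:[\![\tau]\!]_{\Delta,\alpha\mapsto\Phi}\\
[\![\mathsf{ref}\,\tau]\!]_\Delta(\ell_1,\ell_2)&\triangleq\boxed{\exists w_1,w_2.\ \ell_1\mapsto_{\mathsf i}w_1*\ell_2\mapsto_{\mathsf s}w_2*[\![\tau]\!]_\Delta(w_1,w_2)}^{\,(\ell_1,\ell_2)}
\end{aligned}$$

In the function clause, $v_1$ and $v_2$ must be closures. Values of the wrong shape are unrelated.

Each recursive occurrence is either applied to smaller values or guarded, by $\triangleright$ or by an invariant. So the definition is a guarded fixed point of a structural recursion on values, and all these relations are persistent. By induction on the step-index and then on the value, $[\![\tau]\!]_\Delta$ depends only on the free variables of $\tau$, and

$$[\![\tau[\tau'/\alpha]]\!]_\Delta=[\![\tau]\!]_{\Delta,\alpha\mapsto[\![\tau']\!]_\Delta}.$$

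We depart from ReLoC in two ways. Functions are related *after* their β-step, so that a caller can use this step to pay the cost $c$. And recursive types carry no $\triangleright$, so that the right program can traverse a data structure while the left one stands still.

### 4.2. Fundamental theorem

**Theorem 4.1.** Every typing rule remains valid when each judgment $\vdash e:\tau$ is replaced by $\models e_1\precsim e_2:\tau$. Hence every well-typed term refines itself, and $\models$ is preserved by well-typed contexts.

*Proof.* Fix an oracle. Subterms in evaluation position are handled by the bind rule, which adds their costs. It remains to consider each construct applied to related values.

*Variables and data constructors.* Use the return rule. For $\mathsf{pack}$, the witness is the interpretation of the hidden type.

*Projections, case analyses, arithmetic, $\mathsf{unfold}$ and $\mathsf{unpack}$.* Related values have the same shape, so both sides take the same pure step. The right step resets the cost to $c+1$, where $c$ is the cost of the continuation. The left step lowers it to $c$.

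*Application and type application.* Obtain $c$ from the relation on the function values and proceed in the same way. The left step removes the $\triangleright$.

*Abstractions.* Take for $c$ the cost of the body. For a recursive function use Löb induction. Under the $\triangleright$, the induction hypothesis relates the two closures, which lets us extend $\gamma$.

*References.* Execute both sides in lockstep. Allocation creates the invariant. The other operations open it in phase 1 and restore it in phase 4.

For $\mathsf{CAS}$, the two comparisons must agree. This is clear at base types. At a reference type, disagreement would give two distinct related pairs of locations with a common component. Their invariants both claim that location. Opening them, unless already open, gives $\triangleright\mathsf{False}$, which an update eliminates.

*Fork.* Fork on both sides, and let the left child drive the right child with the cost of the body as fuel. Use the premise with $\delta=0$ and the empty context. At the end the right child is a value, so it can be dropped.

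*Output.* Both sides output the same integer in phase 3. ∎

## 5. Relational specifications for marshalling

We now construct $\mathsf W$ and prove the first and third judgments of Theorem 3.2. The program $\mathsf W(e)$ has a *module side*, which runs $e$, and a *client side*, which faces the context. The two sides exchange only integers.

### 5.1. One-sided specifications

We treat both directions at once. Call the program that contains $\mathsf W$ the *wrapped* one. For a relation $A$, write $A\langle u,v\rangle$ for $A(v,u)$ if the left program is wrapped, and for $A(u,v)$ if the right one is. So $v$ always belongs to the wrapped program.

Following the format of [FKB21, §5.1], define $\mathsf{run}^k(e)\{w.\,Q\}$ to be, in these two cases respectively,

$$\forall K,c,e_0,A.\ (\forall w.\ Q\mathrel{-\!\!*}K[w]\precsim^c e_0:A)\mathrel{-\!\!*}K[e]\precsim^{c+\omega\cdot k}e_0:A,$$

$$\forall K,c,e_0,A.\ (\forall w.\ Q\mathrel{-\!\!*}e_0\precsim^cK[w]:A)\mathrel{-\!\!*}e_0\precsim^cK[e]:A.$$

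In both cases, specifications compose sequentially by adding their exponents. In both, a timeless invariant may be opened around a heap operation. A block of steps whose length is bounded by a number known at its start needs exponent $1$, because we can lower $\omega$ to that number.

### 5.2. Wait-free tables

Marshalling replaces values by indices into tables. Table operations must not starve, so we use a lazily extended list:

$$\begin{aligned}
\mathsf{newnode}\,()&\triangleq\mathsf{let}\ z=\mathsf{ref}(\mathsf{inl}\,())\ \mathsf{in}\ \mathsf{fold}(\mathsf{ref}(\mathsf{inl}\,()),\mathsf{ref}(z),z)\\
\mathsf{next}\,(\mathsf{fold}(x,p,z))&\triangleq\mathsf{CAS}(p,z,\mathsf{ref}(\mathsf{inr}(\mathsf{newnode}\,())));\ \mathsf{force}(!(!p))\\
\mathsf{newtable}\,()&\triangleq(\mathsf{ref}(0),\mathsf{newnode}\,())\\
\mathsf{put}\ d\ v&\triangleq\mathsf{let}\ n=\mathsf{FAA}(\pi_1d,1)\ \mathsf{in}\ \mathsf{cell}\ d\ n\leftarrow\mathsf{inr}\,v;\ n\\
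\mathsf{get}\ d\ n&\triangleq\mathsf{force}(!(\mathsf{cell}\ d\ n))
\end{aligned}$$

Here $\mathsf{force}$ maps $\mathsf{inr}\,y$ to $y$ and otherwise diverges. The expression $\mathsf{cell}\ d\ n$ returns the first component of the node reached from $\pi_2d$ by $n$ calls of $\mathsf{next}$. This code is typable at every element type.

**Lemma 5.1.** With exponent $1$, $\mathsf{newtable}\,()$ returns a table $d$ and a persistent predicate $\mathsf{entry}_d$ on natural numbers and values, such that persistently

$$\mathsf{run}^2(\mathsf{put}\ d\ v)\{n.\ \mathsf{entry}_d(n,v)\}\qquad\text{and}\qquad\mathsf{entry}_d(n,v)\mathrel{-\!\!*}\mathsf{run}^1(\mathsf{get}\ d\ n)\{w.\ w=v\}.$$

*Proof.* A timeless invariant owns the counter and a nonempty list of nodes with all their locations. The link $p$ of the last node holds that node's $z$. The link of every other node holds a different location, which is never written and contains $\mathsf{inr}$ of the successor. The list only grows, and persistent ghost facts record its nodes and completed links.

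The $\mathsf{CAS}$ succeeds exactly if the node is last, in which case we append the new node. Either way the node has a successor afterwards. So $\mathsf{next}$ returns that successor in a constant number of steps.

The $\mathsf{FAA}$ hands out an exclusive token for $n$. When cell $n$ is written, the token is traded for the ghost fact $\mathsf{entry}_d(n,v)$, which the invariant keeps consistent with the cell. Once $n$ is known, so is a bound on the remaining steps. ∎

### 5.3. Marshalling

Let $\langle m_1,m_2\rangle$ be a bijective pairing of integers, computed by pure code. For every $\mathsf{ref}$-free type $\tau$ we define an exporter $X_\tau$ into integers and an importer $I_\tau$ from integers. They are function values with three parameters:

- a table $d$ of *handlers* of type $\mathsf{int}\to\mathsf{int}$;
- a function $r:\mathsf{int}\to\mathsf{int}$ that calls the other side;
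- an environment $\eta$ that supplies $(X_\alpha,I_\alpha)$ for type variables.

A superscript $\mathit{id}$ extends $\eta$ by mapping $\alpha$ to two identity functions. A superscript $d'$ extends it by $\alpha\mapsto(\lambda x.\,\mathsf{put}\ d'\,x,\ \lambda m.\,\mathsf{get}\ d'\,m)$. Base types use any computable encoding. The other cases reduce by pure steps as follows.

| $\tau$ | $X_\tau\,v$ | $I_\tau\,m$ |
|---|---|---|
| $\tau_1\times\tau_2$ | $\langle X_{\tau_1}v_1,X_{\tau_2}v_2\rangle$ for $v=(v_1,v_2)$ | $(I_{\tau_1}m_1,I_{\tau_2}m_2)$ for $m=\langle m_1,m_2\rangle$ |
| $\tau_1+\tau_2$ | $\langle0,X_{\tau_1}w\rangle$ for $\mathsf{inl}\,w$, and $\langle1,X_{\tau_2}w\rangle$ for $\mathsf{inr}\,w$ | $\mathsf{inl}(I_{\tau_1}m_2)$ if $m_1=0$, else $\mathsf{inr}(I_{\tau_2}m_2)$ |
| $\tau_1\to\tau_2$ | $\mathsf{put}\ d\ (\lambda m.\,X_{\tau_2}(v\,(I_{\tau_1}m)))$ | $\lambda x.\,I_{\tau_2}(r\,\langle m,X_{\tau_1}x\rangle)$ |
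| $\forall\alpha.\tau'$ | $\mathsf{put}\ d\ (\lambda\_.\,X^{\mathit{id}}_{\tau'}(v\langle\rangle))$ | $\Lambda.\ \mathsf{let}\ d'=\mathsf{newtable}\,()\ \mathsf{in}\ I^{d'}_{\tau'}(r\,\langle m,0\rangle)$ |
| $\exists\alpha.\tau'$ | $\mathsf{let}\ d'=\mathsf{newtable}\,()\ \mathsf{in}\ X^{d'}_{\tau'}w$ for $v=\mathsf{pack}\,w$ | $\mathsf{pack}(I^{\mathit{id}}_{\tau'}m)$ |
| $\mu\alpha.\tau'$ | $X_{\tau'[\tau/\alpha]}(\mathsf{unfold}\,v)$ | $\mathsf{fold}(I_{\tau'[\tau/\alpha]}m)$ |

The code is well typed. The side that chooses a type picks $\mathsf{int}$, and the side that receives a type allocates a table for it.

To realize the last row, let $X_\tau\triangleq\lambda v.\,\pi_1(G\,())\,v$ and $I_\tau\triangleq\lambda m.\,\pi_2(G\,())\,m$, where

$$G\triangleq\mathsf{rec}\ G\ \_=(\lambda v.\,X_{\tau'}(\mathsf{unfold}\,v),\ \lambda m.\,\mathsf{fold}(I_{\tau'}m))$$

and the body maps $\alpha$ to these two functions. By induction on types, substituting a type for $\alpha$ has the same effect on the code as mapping $\alpha$ to the code of that type. This gives the row.

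### 5.4. The wrapper

Extend the language temporarily by an instruction $\mathsf{ask}\ a$ of type $\mathsf{int}$, where $a$ is an integer variable or literal. A *component* is a closed output-free term of type $\mathsf{int}\times(\mathsf{int}\to\mathsf{int})$ in this language. For a component $p$, let $p^{\mathit{cb}}$ be the ordinary term obtained by replacing $\mathsf{ask}\ a$ with

$$(\lambda b.\ (\lambda z.\ \pi_1(z,\ b\leftarrow z))\ (\mathit{cb}\ a))\ (\mathsf{ref}(0)).$$

Let $\mathsf{serve}\ d$ be the function value that maps $\langle n,m\rangle$ to $(\mathsf{get}\ d\ n)\ m$. Writing the parameters $d$ and $r$ in brackets, we define

$$\begin{aligned}
\mathsf{Stub}(e)\triangleq{}&\mathsf{let}\ v=e\ \mathsf{in}\ \mathsf{let}\ d=\mathsf{newtable}\,()\ \mathsf{in}\ (X_\tau[d,\lambda m.\,\mathsf{ask}\ m]\ v,\ \mathsf{serve}\ d)\\
\mathsf{Link}(p)\triangleq{}&\lambda\mathit{cb}.\ \mathsf{let}\ g=\mathsf{ref}(0)\ \mathsf{in}\ \mathsf{let}\ x=\pi_1(p^{\mathit{cb}},\ \mathsf{fork}\{\Omega\})\ \mathsf{in}\\&\quad\mathsf{let}\ h=\pi_2x\ \mathsf{in}\ (\pi_1x,\ \lambda m.\ \pi_1(h\,m,\ g\leftarrow m))\\
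\mathsf W(e)\triangleq{}&\mathsf{let}\ d=\mathsf{newtable}\,()\ \mathsf{in}\ \mathsf{let}\ y=\mathsf{Link}(\mathsf{Stub}(e))\,(\mathsf{serve}\ d)\ \mathsf{in}\\&\quad\mathsf{let}\ r=\pi_2y\ \mathsf{in}\ I_\tau[d,r]\,(\pi_1y).
\end{aligned}$$

The writes to $g$ and $b$ and the idle thread have no observable effect. They are needed in §6.

Suppose that the wrapped program has allocated $g$ and the two handler tables, and that $g$ has been put in a timeless invariant. This determines the parameters $d_S$ and $r_S$ of each side $S$. Write $\bar S$ for the other side. Lemma 5.1 and the code give the following fact.

(†) Given $\mathsf{entry}_{d_S}(n,h)$, the call $r_{\bar S}\langle n,m\rangle$ can be executed in a bounded number of blocks to $K[h\,m]$. Afterwards, for any integer $z$, $K[z]$ can be executed to $z$ in one block.

A *setting* gives each side $S$ environments $\Delta_S$ and $\eta_S$. Let $|u|$ be the size of a value, where literals, locations and closures have size $1$. Let $\kappa$ be a constant that exceeds the number of blocks in any single row of the table. Define

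$$\begin{aligned}\mathsf{Good}(\tau,S)\triangleq\Box\,\forall u,v.\ &[\![\tau]\!]_{\Delta_S}\langle u,v\rangle\mathrel{-\!\!*}\\&\mathsf{run}^{\kappa|u|}(X^S_\tau v)\big\{m.\ m\in\mathbb Z*\Box\,\mathsf{run}^{\kappa|u|}(I^{\bar S}_\tau m)\{v'.\ [\![\tau]\!]_{\Delta_{\bar S}}\langle u,v'\rangle\}\big\}.\end{aligned}$$

A setting is *good* if $\mathsf{Good}(\alpha,S)$ holds for all its variables and both sides.

**Lemma 5.2.** In a good setting, $\mathsf{Good}(\tau,S)$ holds for all $\mathsf{ref}$-free $\tau$ and both sides $S$.

*Proof.* We first show how to extend a good setting. Given a relation $\Phi$ and a table $d'$, put

$$\Phi^{d'}\langle u,m\rangle\triangleq\exists v.\ \mathsf{entry}_{d'}(m,v)*\Box\Phi\langle u,v\rangle.$$

On one side, interpret a new variable by $\Phi$ and marshal it through $d'$. On the other side, interpret it by $\Phi^{d'}$ and marshal it by identities. The specifications of $\mathsf{put}$ and $\mathsf{get}$ give the two directions of $\mathsf{Good}$, so the extended setting is good.

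Now use Löb induction and, inside it, induction on $|u|$. Both inductions are generalized over the setting, the type and the side.

*Variables and base types* are immediate.

*Products, sums and recursive types* follow from the inner induction hypothesis. The row itself uses at most $\kappa$ further blocks.

*Existential types.* Let $\Phi$ be the witness on side $S$. Allocate $d'$, extend the setting with $\Phi$ on side $S$, and apply the inner hypothesis to the contents of the package. The witness on side $\bar S$ is $\Phi^{d'}$.

*Function types.* Let $c$ be the cost at which $u$ and $v$ are related. The exporter stores its handler at some index $n$, and the importer returns a closure $v'$. We relate $u$ and $v'$ at cost $\omega^2+c+\omega^2$. The goal starts with $\triangleright$, so we may use the Löb hypothesis and the specification of $u$ and $v$ without their $\triangleright$.

Take arguments with $[\![\tau_1]\!]_{\Delta_{\bar S}}\langle u_1,x\rangle$. We execute the wrapped program from $v'\cdot x$ as follows.

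1. Export $x$, using $\mathsf{Good}(\tau_1,\bar S)$.
2. Enter the handler by (†), and import the argument. This gives $x'$ with $[\![\tau_1]\!]_{\Delta_S}\langle u_1,x'\rangle$.
3. Reduce $v\,x'$ to $v\cdot x'$, and use the bind rule with the judgment that relates it to $u\cdot u_1$. This gives results with $[\![\tau_2]\!]_{\Delta_S}\langle u_2,y\rangle$.
4. Export $y$ using $\mathsf{Good}(\tau_2,S)$, return by (†), and import. This gives $y'$ with $[\![\tau_2]\!]_{\Delta_{\bar S}}\langle u_2,y'\rangle$, as required.

The work before the bind costs $\omega\cdot k$ for a finite $k$ determined by $u_1$. The work after it costs $\omega\cdot k'$ for a finite $k'$ determined by $u_2$. Both are below $\omega^2$.

*Universal types.* We use the same cost, and remove the $\triangleright$ in the same way. Given $\Phi$, allocate $d'$ and extend the setting with $\Phi$ on side $\bar S$. Enter the handler by (†), reduce $v\langle\rangle$, and use the specification of $u$ and $v$ at $\Phi^{d'}$. Then return as in item 4, using the Löb hypothesis in the extended setting. ∎

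**Proposition 5.3.** If $e:\tau$ is closed and output-free, and $\tau$ is closed and $\mathsf{ref}$-free, then $\models e\precsim\mathsf W(e):\tau$ and $\models\mathsf W(e)\precsim e:\tau$.

*Proof.* Run the wrapped program until $e$ is in evaluation position. This forks $\Omega$. On the right, that thread is spent. On the left, it drives nothing, and its weakest precondition holds by Löb induction.

Next use the bind rule with $e\precsim^c e$, which Theorem 4.1 provides. Allocate the second table, export the result and import it, using Lemma 5.2 in the empty setting. The total cost is at most $\omega^2+c+\omega^2$. ∎

## 6. Speculative reasoning using the oracle

It remains to derive $\mathsf W(e_1)\precsim\mathsf W(e_2)$ from a fair refinement. We first turn the refinement into an inclusion of traces. We then read the future trace of the left component from the oracle, and replay a matching run of the right component.

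### 6.1. Traces of components

A *state* of a component $p$ consists of a heap, an optional handler, and a finite set of *tasks*. A task is either *running* an expression or *waiting* with an evaluation context. Initially there is a single root task, which runs $p$. The transitions are as follows.

- *Silent.* A running task takes an ordinary step. A fork creates a new task, and a forked task is removed as soon as it is a value.
- $\mathsf{ready}(m)$. The root task is a value $(m,h)$. It is removed, and $h$ becomes the handler.
- $\mathsf{call}(a,m)$. The handler $h$ is set. A new task named $a$ runs $h\,m$.
- $\mathsf{ret}(a,m)$. The task named $a$ is the integer $m$, and is removed.
- $\mathsf{ask}(b,m)$. A task running $K[\mathsf{ask}\ m]$ starts waiting on $b$ with context $K$.
- $\mathsf{reply}(b,z)$. The task waiting on $b$ resumes as $K[\pi_1(z,())]$.

The identifiers introduced by $\mathsf{call}$ and $\mathsf{ask}$ are integers that have not been used before. By type safety, every running task has a transition. That transition is unique up to the choice of a fresh location or identifier.

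A run is *fair* if every running task eventually makes a transition. Its *trace* is its sequence of non-silent labels. Let $\mathrm{Tr}(p)$ be the set of traces of fair runs.

### 6.2. A universal test

Let $\mathsf{any}\,()$ allocate a flag, fork a thread that sets it, count until the flag is set, and map the count onto $\mathbb Z$ by a computable bijection. It can return any integer, and it terminates in every fair execution.

Let $\ulcorner\cdot\urcorner$ be an injective encoding of labels, computed by pure code. Let $p^{\mathsf T}$ be $p$ with $\mathsf{ask}\ a$ replaced by

$$\begin{aligned}&\mathsf{let}\ b=\mathsf{any}\,()\ \mathsf{in}\ \mathsf{out}\ulcorner\mathsf{ask}(b,a)\urcorner;\ (\mathsf{if}\ \mathsf{any}\,()=0\ \mathsf{then}\ \Omega\ \mathsf{else}\ ());\\&\mathsf{let}\ z=\mathsf{any}\,()\ \mathsf{in}\ \pi_1(z,\ \mathsf{out}\ulcorner\mathsf{reply}(b,z)\urcorner).\end{aligned}$$

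The test program is

$$\begin{aligned}\mathsf{Test}(p)\triangleq{}&\mathsf{let}\ x=p^{\mathsf T}\ \mathsf{in}\ \mathsf{let}\ h=\pi_2x\ \mathsf{in}\ \mathsf{out}\ulcorner\mathsf{ready}(\pi_1x)\urcorner;\\&\mathsf{while}\ \mathsf{any}\,()\ne0\ \mathsf{do}\ \mathsf{fork}\{\,\mathsf{let}\ a=\mathsf{any}\,()\ \mathsf{in}\ \mathsf{let}\ m=\mathsf{any}\,()\ \mathsf{in}\\&\qquad\mathsf{let}\ z=\pi_1(h\,m,\ \mathsf{out}\ulcorner\mathsf{call}(a,m)\urcorner)\ \mathsf{in}\ \mathsf{out}\ulcorner\mathsf{ret}(a,z)\urcorner\,\}.\end{aligned}$$

**Lemma 6.1.** Let $w$ be a finite or infinite sequence of labels that introduces no identifier twice. Then $w\in\mathrm{Tr}(p)$ if and only if $\ulcorner w\urcorner\in\mathrm{Beh}(\mathsf{Test}(p))$.

*Proof.* Each task corresponds to one thread of $\mathsf{Test}(p)$. The code added by the test accesses only its own flags.

Given a fair run, rename its locations so that infinitely many remain free for flags. Simulate a silent transition by the same step. Simulate a labelled transition by the finite block of test code that ends in the corresponding output. Within the block, schedule $\mathsf{any}$ to return the required values and let its helper threads finish. The block for a call includes one iteration of the main loop.

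After the last call, if there are finitely many, let the main loop exit. A task that never receives a reply takes the branch $\Omega$, and we interleave its steps fairly. The resulting execution is fair and outputs $\ulcorner w\urcorner$.

Conversely, take a fair execution with output $\ulcorner w\urcorner$. Keep the steps of component code as silent transitions, read each output as its labelled transition, and erase all other steps. This is a run with trace $w$.

The thread of a running task is either about to take a step of component code, or is in the test code that precedes its next $\mathsf{ready}$, $\mathsf{ret}$ or $\mathsf{ask}$ output. That code terminates under fair scheduling. Hence the run is fair. ∎

### 6.3. From trace inclusion to refinement

**Proposition 6.2.** If $\mathrm{Tr}(p_1)\subseteq\mathrm{Tr}(p_2)$, then

$$\models\mathsf{Link}(p_1)\precsim\mathsf{Link}(p_2):(\mathsf{int}\to\mathsf{int})\to\mathsf{int}\times(\mathsf{int}\to\mathsf{int}).$$

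*Proof.* Fix an oracle $\xi$. We relate the two closures at cost $0$, so let $\mathit{cb}_1,\mathit{cb}_2$ be related arguments. Proceed in lockstep, allocating $g_1$ and $g_2$, up to and including the fork of $\Omega$. Let this be step $n_0$ of $\xi$, made by thread $i_0$, and let $\iota$ be the new *idle* thread. The right $\Omega$ is spent. We carry out the following construction during step $n_0$.

**Decoding the future.** We extract a run of $p_1$ from $\xi$. The decoder maintains a state of $p_1$. It *places* each running task on a left thread and *watches* one location for each waiting task. It starts at time $n_0+1$ with the root task placed on $i_0$.

A step of $\xi$ is *relevant* if it is made by a thread that carries a running task, or if it writes to $g_1$ or to a watched location. The decoder repeatedly takes the next relevant step $n$ and acts as follows.

- If the step is made by the thread of a running task, that task makes its transition. An allocation uses the location allocated by step $n$. A forked task is placed on the thread created by step $n$. An $\mathsf{ask}$ uses the identifier $n$ and watches the location allocated by step $n$.
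- Otherwise, a write of $m$ to $g_1$ gives $\mathsf{call}(n,m)$, and a write of $z$ to the location watched for $b$ gives $\mathsf{reply}(b,z)$. The new or resumed task is placed on the writing thread.

The decoder *fails at $n$* if these instructions cannot be carried out, or if they would leave a running task on a thread that is a value in $\xi_{n+1}$.

If the decoder never fails, the decoded run is fair. Indeed, the thread of a running task is not a value, so it moves again in $\xi$, and that step is relevant. If the decoder fails at time $N$, extend the finite decoded run to a fair one by scheduling its running tasks in turn.

In either case we obtain a fair run $R_1$. Let $\nu(q)$ be the time at which its $q$-th transition was decoded, with $\nu(q)=N$ for added transitions. By hypothesis, there is a fair run $R_2$ of $p_2$ with the same trace. Fix one.

**The invariant.** The invariant $J$ quantifies over numbers $q_1,q_2$ and an injective renaming of the locations allocated by the first $q_2$ transitions of $R_2$. It requires that the first $q_1$ transitions of $R_1$ were all decoded, and that they have the same trace as the first $q_2$ transitions of $R_2$. We call the states after these prefixes the left and right states.

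Let $\theta_1$ expand $\mathsf{ask}$ with $\mathit{cb}_1$, as in §5.4. Let $\theta_2$ expand it with $\mathit{cb}_2$ and apply the renaming. Put $T=\nu(q_1)+1$, where $\nu(0)=n_0$. The invariant contains the following resources.

1. The assertion $\mathsf{time}(T)$, and points-to assertions for the left heap under $\theta_1$.
2. The assertion $\mathsf{thr}(i,t,\emptyset)$ for each thread that carries a task, and points-to assertions for $g_1$ and the watched locations. All these stamps are at most $T$.
3. Points-to assertions for $g_2$ and for the right heap under $\theta_2$. For each right task $y$ running $e$, the assertion $j_y ⤇ K_y[\theta_2e]$. The pair $(j_y,K_y)$ is fixed when $y$ is created.
4. The assertion $\mathsf{thr}(\iota,t_\iota,F)$, where $F$ is defined exactly on these $j_y$ and satisfies $F(j_y)>\varphi_y$. The number $\varphi_y$ is defined below.
5. Authoritative ghost maps for tokens and records.
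   - Each left task has an exclusive *token*, which states its expression and thread, or its context and watched location.
   - Persistent *records* give $(j_y,K_y)$ for the right root task and for each call identifier.
   - For an identifier on which $y$ waits with context $K$, the record gives $(j_y,K_y[\theta_2K])$.
   - After $\mathsf{ready}$, a record gives the two handlers under $\theta_1$ and $\theta_2$.

The renaming only grows, so records remain correct.

To define $\varphi_y$, let $\mathit{nx}_y\ge q_2$ be the number of transitions of $R_2$ that precede the next transition of $y$. It exists because $R_2$ is fair. Consider the labelled transitions among the first $\mathit{nx}_y+1$ transitions of $R_2$. Let $H_y$ be the largest $\nu$-time of a corresponding transition of $R_1$, or $0$ if there is none. Then

$$\varphi_y\triangleq\max(H_y-t_\iota,0)+(\mathit{nx}_y-q_2).$$

We allocate $J$ at the end of step $n_0$, with $q_1=q_2=0$. The right thread has just moved, so we may hand it to $\iota$ with enough fuel. We keep the token and the record of the root task.

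Items 1 and 2 and the rule now give the central fact.

(‡) If $J$ is open during step $n$, then $T\le n$, and no step in $[T,n)$ is relevant to the decoder's state after $q_1$ transitions. So if step $n$ is relevant, it is the next one that the decoder examines. And if $R_1$ has a further transition, then $\nu(q_1+1)\ge n$.

**Advancing the right run.** While $J$ is open, we can execute the next transition of $R_2$ if it is silent. We apply step-r to the thread $j_y$ of its task, and extend the renaming if it allocates. A forked task gets the new right thread and the empty context. The thread of a removed task is spent, so it needs no driver.

Every task that has just moved or been created receives sufficient fuel from $\iota$. For the other tasks, $\varphi_y$ does not increase. So $J$ is preserved.

Suppose that transition $q_1+1$ of $R_1$ is labelled. Since the traces agree, $R_2$ continues with finitely many silent transitions followed by one with the same label. To *catch up* means to execute these silent transitions.

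**The idle thread.** We prove the weakest precondition of $\iota$ by Löb induction. At its step $n$, open $J$ and execute the next transition of $R_2$ if there is one and it is silent. The stamp of $\iota$ becomes $n+1$. We claim that $\varphi_y$ strictly decreases for each task $y$ that did not move. We can then lower its fuel to the old value of $\varphi_y$, as step-l demands.

If $H_y>n$, the first summand of $\varphi_y$ decreases, because $t_\iota\le n$.

Let $H_y\le n$, and suppose that the next transition of $R_2$ were labelled. The corresponding transition of $R_1$ is not among the first $q_1$, so $\nu(q_1+1)\le H_y\le n$. By (‡) we get $\nu(q_1+1)=n$, so step $n$ is relevant. But step $n$ is pure, and $\iota$ carries no task because thread ownership is exclusive. This is a contradiction. Hence the transition was silent, we executed it, and the second summand decreased.

**Running a task.** Suppose that we hold the token of a task that runs $e$ on thread $i$. We prove two claims by simultaneous Löb induction.

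- If the task was forked, then $\mathsf{wp}_i\,\theta_1e\,\{\mathsf{thr}(i,\emptyset)\}$.
- If it is the root or a call, with record $(j,K[\pi_1([\cdot],())])$, then for every $\delta$,
$$\mathsf{wp}_i\ \pi_1(\theta_1e,())\ \{v_1.\ \exists v_2.\ \mathsf{thr}(i,\{j\mapsto\delta\})*j ⤇ K[v_2]*Q(v_1,v_2)\}.$$
For a call, $Q$ says that $v_1$ and $v_2$ are the same integer. For the root, it says that they are pairs of the same integer and the two recorded handlers.

At the next step $n$ of thread $i$, open $J$. The step is relevant, so by (‡) the decoder examines it. In each case below, the step supplies the data that the decoder needs, and every running task remains on a thread that is not a value. So the decoder does not fail, and transition $q_1+1$ of $R_1$ is the one described. We close $J$ with this transition included and $T=n+1$.

*Silent transition.* We own the heap of the component. Hence step $n$ is the image under $\theta_1$ of the transition of the task. Update the token and apply the induction hypothesis, also to a forked child. If a forked task becomes a value, take its $\mathsf{thr}$ assertion out of $J$ to establish its postcondition.

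*Return or ready.* Here $e$ is a value and step $n$ is the projection. Catch up. The corresponding right task is now a value with the same integer, and by the record it runs on thread $j$. Execute the right projection, and let $i$ drive $j$ with fuel $\delta$. For $\mathsf{ready}$, also record the handlers. This gives the postcondition.

*Ask.* Here $e=K_1[\mathsf{ask}\ m]$, and step $n$ allocates a location $b_1$, which $J$ keeps as a watched location. Catch up. Some right task $y$ now runs $K_2[\mathsf{ask}\ m]$. Execute its allocation of $b_2$, and create the record for the identifier $n$. Take $j_y$, $b_2$ and the ownership of $i$ out of $J$, and let $i$ drive $j_y$.

Both sides now run the same callback code. Execute it in lockstep, using the relation between $\mathit{cb}_1$ and $\mathit{cb}_2$ for the call. If the call returns, it yields the same integer $z$ on both sides, and we reach the write $b_1\leftarrow z$.

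Open $J$ at that write. We own thread $i$, so it carries no task. By our token, $b_1$ is still watched for the identifier $n$. By (‡), the next transition of $R_1$ is therefore $\mathsf{reply}(n,z)$.

Catch up and execute $b_2\leftarrow z$. By the record, the right thread is now $K_y[\theta_2(K_2[\pi_1(z,())])]$, as item 3 requires. Hand it to $\iota$, return the ownership of $i$ to $J$, and apply the induction hypothesis to $K_1[\pi_1(z,())]$.

**Conclusion.** Apply the second claim to the root task, and finish the code of $\mathsf{Link}$ in lockstep. It remains to relate the two closures $\lambda m.\ \pi_1(h\,m,\ g\leftarrow m)$, which we do at cost $0$.

Consider a call on threads $i$ and $j$. Its first left step $n$ writes $m$ to $g_1$. Open $J$. Thread $i$ carries no task, and the record shows that the handler is set. By (‡), the next transition of $R_1$ is $\mathsf{call}(n,m)$.

Catch up, execute the right write, and hand $j$ to $\iota$. Put the ownership of $i$ into $J$, and create the token and the record of the new task. The second claim now gives exactly the postcondition of the refinement judgment. ∎

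### 6.4. Completeness

**Theorem 6.3.** For $\tau,e_1,e_2$ as in Theorem 3.2, the following are equivalent.

1. $e_1\precsim_{\mathit{fair}}e_2:\tau$.
2. $\mathrm{Tr}(\mathsf{Stub}(e_1))\subseteq\mathrm{Tr}(\mathsf{Stub}(e_2))$.
3. $\models\mathsf W(e_1)\precsim\mathsf W(e_2):\tau$.

*Proof.* The program $\mathsf{Test}(\mathsf{Stub}([\cdot]))$ is a well-typed context, so (1) implies (2) by Lemma 6.1.

The program $\mathsf W(e)$ is a well-typed context around the closed value $\mathsf{Link}(\mathsf{Stub}(e))$. So (2) implies (3) by Proposition 6.2 and Theorem 4.1.

Finally, (3) implies (1) by Proposition 5.3, Theorem 3.1 and transitivity of $\precsim_{\mathit{fair}}$. ∎

Together with Proposition 5.3, this proves Theorem 3.2.

## 7. The model of FairLoC

### 7.1. The weakest precondition

A *ghost configuration* $s=(\rho,D)$ consists of a right configuration $\rho$ and a finite map $D$ from threads of $\rho$ to pairs of a driver and a fuel. The map must be defined on all unspent threads. There are countably many ghost configurations.

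A *move on $j$* is one of the following.

- Thread $j$ takes a step. Its entry may change arbitrarily, and a forked child may get an entry.
- The entry of $j$ is replaced by one with strictly smaller fuel.
- Thread $j$ is spent and its entry is deleted.

Write $s\rightsquigarrow s'$ for a finite sequence of silent moves. Write $s\Rightarrow_ns'$ for a finite sequence of moves with two properties. Its output is that of step $n$ of $\xi$. And it contains a move on every $j$ whose driver in $s$ is the thread that makes step $n$.

The relation $\Rightarrow_n$ absorbs $\rightsquigarrow$ on both sides. For the left side, note that a thread on which no move is made keeps its driver.

The state interpretation $\mathit{SI}(n,s)$ asserts that all drivers are threads of $\xi_n$. It holds the authoritative parts of the following first-order ghost state:

- the heap of $\xi_n$, with its stamps;
- the heap and the threads of $\rho$;
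- the map that sends each thread of $\xi_n$ to its stamp and its part of $D$;
- a monotone counter with value $n$.

The ownership assertions and $\mathsf{time}$ are the corresponding fragments. Writing ${}^{\mathcal E_1}\!\Rrightarrow^{\mathcal E_2}$ for Iris's update modality, we define

$$\mathsf{upd}^{\mathcal E_1,\mathcal E_2}P\triangleq\forall n,s.\ \mathit{SI}(n,s)\mathrel{-\!\!*}{}^{\mathcal E_1}\!\Rrightarrow^{\mathcal E_2}\exists s'.\ s\rightsquigarrow s'*\mathit{SI}(n,s')*P.$$

For a value, $\mathsf{wp}_i\,v\,\{\Phi\}\triangleq\mathsf{upd}^{\top,\top}\Phi(v)$. For a non-value, $\mathsf{wp}_i\,e\,\{\Phi\}$ is defined by guarded recursion. It states that, for all $n,K,e',s$ such that step $n$ reduces thread $i$ from $K[e]$ to $K[e']$,

$$\mathit{SI}(n,s)\mathrel{-\!\!*}{}^{\top}\!\Rrightarrow^{\emptyset}\triangleright\ {}^{\emptyset}\!\Rrightarrow^{\top}\exists s'.\ s\Rightarrow_ns'*\mathit{SI}(n+1,s')*\mathsf{wp}_i\,e'\,\{\Phi\}*W_f.$$

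Here $W_f$ is $\mathsf{wp}_{i'}\,e_f\,\{\mathsf{thr}(i',\emptyset)\}$ if the step forks $e_f$ as thread $i'$, and is $\mathsf{True}$ otherwise.

### 7.2. Deriving the primitive rules

The monad laws hold because $\rightsquigarrow$ is a preorder. The weakest precondition absorbs $\mathsf{upd}$ because $\Rightarrow_n$ absorbs $\rightsquigarrow$. The other structural rules follow by Löb induction. For bind, we use that a step of $K[e]$ with $e$ not a value is a step of $e$.

The rules step-r, lower and drop each perform one move and update the matching fragments. The rule now is agreement between the fragments and $\mathit{SI}(n,s)$.

For step-l, phase 1 is the prefix ${}^{\top}\!\Rrightarrow^{\emptyset}\triangleright$, and phases 2 and 4 are instances of $\rightsquigarrow$. Between $\xi_n$ and $\xi_{n+1}$, only the stepping thread, the accessed or allocated location, and a new thread change their data or stamps. So the fragments presented in phase 3 suffice to obtain $\mathit{SI}(n+1,\cdot)$. That phase makes a move on every thread in $\mathrm{dom}\,F$ and matches the output. It is therefore an instance of $\Rightarrow_n$.

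### 7.3. Soundness

We use the existential property of Spies et al. [SGG+21] in the following form. Call $P$ *satisfiable* if, for every step-index, some resource that is valid at that index satisfies $P$ at that index.

The proposition $\mathsf{True}$ is satisfiable, satisfiability is closed under entailment, and a satisfiable pure proposition is true. If $\triangleright P$ is satisfiable, so is $P$: use the next index. If the basic update of $P$ is satisfiable, so is $P$: use the empty frame.

Finally, if $\exists x\in Y.\,P(x)$ is satisfiable and $Y$ is countable, then some $P(x)$ is satisfiable. Otherwise each $P(x)$ fails at some index. These indices have an upper bound, and by downward closure all $P(x)$ fail there.

As usual, we keep Iris's world satisfaction and the current mask as a frame. Then Iris's mask-changing updates can be removed from satisfiable propositions too.

**Theorem 7.1 (Adequacy).** Let $\xi$ be a fair execution of $e_1$, and suppose that $\vdash e_1\precsim^c e_2:A$ for the oracle $\xi$. Then $e_2$ has a fair execution with the same output.

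*Proof.* Allocate the ghost state for the configuration $([e_2],\emptyset)$, whose thread is driven by the left main thread with fuel $c$. Use the judgment with $\delta=0$ and the empty context. By drop, we obtain $\mathsf{wp}_0\,e_1\,\{\mathsf{thr}(0,\emptyset)\}$.

We construct ghost configurations $s_0\Rightarrow_0s_1\Rightarrow_1\cdots$, one for each configuration of $\xi$, such that

$$\mathit{SI}(n,s_n)*\mathop{\ast}_{i\in\xi_n}P_{n,i}$$

is satisfiable. If thread $i$ of $\xi_n$ is a value, $P_{n,i}$ is $\mathsf{thr}(i,\emptyset)$. If it is a non-value $e$, $P_{n,i}$ is $\mathsf{wp}_i\,e\,\{\mathsf{thr}(i,\emptyset)\}$.

To pass from $n$ to $n+1$, unfold the weakest precondition of the thread that makes step $n$. Remove the updates and the $\triangleright$, and choose the next ghost configuration by the existential property. If a thread has become a value, or was created as one, run its final update in the same way. We also do this initially if $e_1$ is a value. By construction, a thread that is a value in $\xi_n$ drives nothing in $s_n$.

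The steps among all these moves form an execution of $e_2$ with the same output as $\xi$. Suppose that some unspent right thread $j$ never steps again from some point on. All later moves on $j$ then lower its fuel, so there are only finitely many. After the last one, $j$ has a fixed driver $i$.

Thread $i$ is not a value, since it drives $j$. By fairness of $\xi$ it makes a further step $n$. But $\Rightarrow_n$ then contains a move on $j$, which is a contradiction.

So every unspent thread steps again. A step of $\Omega$ leaves the configuration unchanged, so we can insert such steps to treat the remaining threads fairly. ∎

*Proof of Theorem 3.1.* Let $\mathcal C$ be a well-typed context. Theorem 4.1 gives $\models\mathcal C[e_1]\precsim\mathcal C[e_2]:\mathsf{unit}$. Apply Theorem 7.1 to each fair execution of $\mathcal C[e_1]$. ∎

### 7.4. Termination of all threads

The refinements of [TJH17, GSS+22] also observe a background thread that diverges silently. To cover this, let *strict* FairLoC require $F\neq\emptyset$ in phase 3 of step-l. Theorem 4.1 and the example of §3.3 hold unchanged, because every left step in their proofs is made by a thread that drives a right thread.

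**Theorem 7.2.** Suppose that $e_1,e_2$ have type $\tau$ and that $\models e_1\precsim e_2:\tau$ holds in strict FairLoC. For every well-typed context $\mathcal C$ and every infinite fair execution of $\mathcal C[e_1]$, there is an infinite fair execution of $\mathcal C[e_2]$ with the same output.

*Proof.* Require in the model that $\Rightarrow_n$ contains at least one move. The arguments of §7.2 and §7.3 go through, and an infinite $\xi$ now yields infinitely many moves. If only finitely many of them were steps, the rest would lower or delete finitely many ordinals forever, which is impossible. ∎

## 8. Related work

**Logical relations.** The language, the first-class refinement judgment and the format of one-sided specifications come from ReLoC [FKB21]. Ghost thread pools go back to CaReSL [TDB13]. Both logics concern finite behaviors only.

**Liveness in step-indexed logics.** Tassarotti et al. [TJH17] prove fair termination-preserving refinements with bounded stuttering, and apply them to a compiler for session types. Transfinite Iris [SGG+21] supplies our base logic and the existential property, and treats termination and refinement of sequential programs.

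Trillium and Fairis [TGS+24] relate concurrent programs to abstract models under a finiteness condition. We borrow their idea of assigning fuel to threads. Their authors also anticipate that transfinite indices would remove that condition. Lawyer [NFJ+26] proves fair termination modularly. None of these works gives a logical relation for fair contextual refinement.

**Liveness without step-indexing.** Gotsman and Yang [GY11] and Liang and Feng [LF16] treat liveness-preserving abstraction of first-order objects. Simuliris [GSS+22] proves fair termination-preserving contextual refinement for compiler optimizations. Fair operational semantics [LCK+23] and Lilo [LLY+25] support relational liveness proofs. They do not interpret impredicative polymorphism with higher-order references. Ordinal stuttering indices are a standard device, studied for example in [CSL+23].

**Speculative reasoning and completeness.** Completeness through knowledge of the future originates with Abadi and Lamport [AL91]. Our oracle is close in spirit to Hesselink's eternity variables [Hes05] and to the global prophecy variable of [ZGT26b]. The prophecy variables of Iris [JLP+20] predict finite sequences.

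Hostert et al. [HZL+26] prove completeness for several Iris-based program logics. The closest precedent for §6 is by Zhang, Gregersen and Tassarotti [ZGT26a]. They wrap a linearizable object, predict its trace of calls and returns, and choose linearization points from that prediction. We follow the same plan, but our traces are infinite and contain callbacks. In addition, the replayed run must be fair, and our interfaces are higher-order and polymorphic.

**Full abstraction.** Reducing all types to a universal one by definable retractions is a classical method [Lon03]. Testing contexts that realize a trace are standard too, for example in may-testing of concurrent objects [JR05]. What §5 adds is a wait-free retraction for polymorphic and recursive types that is verified inside the logic.

## 9. Discussion and conclusion

We have shown that the type-directed approach of ReLoC extends to liveness under fair scheduling, and that the resulting logic is complete at all $\mathsf{ref}$-free interface types. At these types, no further mechanism is needed for helping, for future-dependent linearization points, or for progress that depends on other threads.

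### 9.1. Scope of completeness

Theorem 3.2 is a relative completeness theorem, since it uses trace inclusion as a mathematical fact inside a derivation. It composes three judgments, and we do not claim that one always suffices. The restriction on $\mathsf{ref}$ concerns only the interface: references may be used internally, captured by closures, and hidden behind abstract types. We claim no completeness result for the strict logic of §7.4.

### 9.2. Future work

Interfaces that expose references remain to be treated. With polymorphism, aliasing can then disclose type information [JT16], and our retraction does not apply. It would also be useful to mechanize FairLoC, and to derive logically atomic specifications that account for fuel.
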